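\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cR}{\mathcal{R}}
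\newcommand{\eps}{\varepsilon}

\title{Regularity of laws via partition rank -- Application to polynomials in independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a polynomial of degree $d$, and let $X$ be a vector of independent random variables whose densities have fractional smoothness $s>0$ in $L^1$. We bound the characteristic function of $P(X)$ by $C(|t|\delta_r)^{-c_ds(r+1)}$, where $\delta_r$ is the Hilbert--Schmidt distance from the leading tensor of $P$ to the tensors of partition rank at most $r$. The bound is dimension-free and needs no hypothesis on moments, influences, diagonal terms or lower-order terms. The linear growth of the exponent is optimal, and the rank condition is necessary. For quadratic polynomials we find the optimal exponent.

When the influences are small, polynomial decay of the characteristic functions of the $X_i$'s is enough. As an application, the central limit theorem for homogeneous sums holds in $\mathscr C^\infty$ in every degree, even for some singular input laws. This strengthens a theorem of Herry, Malicet and Poly on quadratic forms in smooth functionals of a Gaussian field.

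The main tool is an inverse theorem for Gaussian multi-linear forms, proved by differentiating the least singular value of a random compression of the form.
\end{abstract}

\section*{Introduction}

\subsection*{Main contributions}

\subsubsection*{Regularity of the law of a polynomial via the rank of its leading tensor}

Let $X=(X_1,\dots,X_n)$ have independent coordinates. Herry, Malicet and Poly \cite[Thm.~A and \S2.3]{HMP25} prove that a normalized quadratic form $\langle X,\sA X\rangle$ has a density in the Sobolev space $\mathscr W^{q,1}$, with a dimension-free bound, under four hypotheses:
\begin{enumerate}[(i)]
\item the $X_i$'s are copies of a centred Malliavin-smooth variable whose carr\'e du champ has a negative moment;
\item the diagonal of $\sA$ vanishes;
\item the influences of $\sA$ are small;
\item the spectral remainder $\cR_{128q+18}(\sA)$ is bounded from below.
\end{enumerate}
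Here $\cR_q(\sA)=\sum_{i_1<\dots<i_q}\lambda_{i_1}^2\cdots\lambda_{i_q}^2$, where the $\lambda_i$'s are the eigenvalues; the normalization in \cite{HMP25} differs by a factor $q!$. We weaken the first hypothesis, remove the second and the third, determine the decay that a spectral remainder produces, and treat polynomials of every degree.

We use two conditions on the laws, with constants $s\in(0,1]$, $\theta>0$ and $L\geq1$ that do not depend on $i$:
\begin{align}
&X_i\text{ has a density }f_i\text{ with }\|f_i(\cdot+h)-f_i\|_{L^1}\leq L|h|^s,\qquad h\in\R;\tag{B}\label{B}\\
&|\E\,\e^{\ii tX_i}|\leq L|t|^{-\theta},\qquad t\neq0.\tag{F}\label{F}
\end{align}
The hypothesis of \cite{HMP25} implies the Besov condition \eqref{B} for some $s$ (Lemma~\ref{l:malliavin}), and \eqref{B} implies \eqref{F} for some $\theta$ and $L$. Every density of bounded variation satisfies \eqref{B} with $s=1$. Some singular laws satisfy \eqref{F}.

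Fix $d\geq2$, and identify tensors of order $d$ with $d$-linear forms on $\R^n$. We write $\|\cdot\|$ for the Hilbert--Schmidt norm. A polynomial $P$ has \emph{leading tensor} $\sA$ if $\sA$ is symmetric and $P(x)-\sA(x,\dots,x)$ has degree less than $d$. A \emph{product} is a tensor of the form
\[
\sR\big((x^j)_{j\in J}\big)\,\sS\big((x^j)_{j\notin J}\big),\qquad \emptyset\neq J\subsetneq\{1,\dots,d\},
\]
with $\sR$ and $\sS$ multi-linear. The \emph{partition rank} \cite{Nas20} of a tensor is the least number of products that sum to it. Our substitute for the spectral remainders is
\[
\delta_r(\sA):=\inf\{\|\sA-\sS\|:\sS\text{ has partition rank at most }r\},\qquad r\in\N=\{0,1,\dots\}.
\]
For $d=2$ and $|\lambda_1|\geq|\lambda_2|\geq\dots$, we have $\delta_r(\sA)^2=\sum_{i>r}\lambda_i^2$.

\begin{theoremintro}\label{A}
Assume \eqref{B}. Let $P$ be a polynomial with leading tensor $\sA$, and let $t\neq0$.
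\begin{enumerate}[(i)]
\item For every $r\in\N$, with $c_d:=1/(2d^38^d)$ and $C=C(d,r,s,L)$,
\[
|\E\,\e^{\ii tP(X)}|\leq C\big(|t|\,\delta_r(\sA)\big)^{-c_ds(r+1)}.
\]
\item If $d=2$, then for every $q\geq1$ and $0<\gamma<s/4$, with $C=C(q,\gamma,s,L)$,
\[
|\E\,\e^{\ii tP(X)}|\leq C\big(t^{2q}\,\cR_q(\sA)\big)^{-\gamma}.
\]
\end{enumerate}
\end{theoremintro}

Nothing is normalized in this statement: the low-rank part of $\sA$ and the lower-order terms of $P$ may be arbitrarily large. The threshold $s/4$ in (ii) is optimal, and the exponent in (i) is optimal up to the value of $c_d$ (\S\ref{s:sharp}). When $s=1$, for instance for uniform variables, (ii) matches the Gaussian bound up to an arbitrarily small loss in the exponent.

The rank condition exactly describes the leading tensors that force regularization.

\begin{theoremintro}\label{Bthm}
Let $(X_i)_{i\geq1}$ be independent, satisfy \eqref{B}, and have $\sup_i\E X_i^{2d}<\infty$. Let $\sA^{(n)}\in(\R^n)^{\otimes d}$ be symmetric, with $\|\sA^{(n)}\|\leq1$. The following are equivalent.
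\begin{enumerate}[(i)]
\item $\liminf_n\delta_r(\sA^{(n)})>0$ for every $r\in\N$.
\item For every $q\in\N$,
\[
\limsup_n\ \sup_P\ \sup_{t\in\R}|t|^q\,|\E\,\e^{\ii tP(X)}|<\infty,
\]
where $P$ ranges over the polynomials with leading tensor $\sA^{(n)}$.
\end{enumerate}
\end{theoremintro}

\subsubsection*{Singular laws and small influences}

Theorem~\ref{A} fails under \eqref{F} alone (\S\ref{s:sharp}), but small influences restore the regularization. The \emph{influences} of a symmetric tensor are
\[
\tau_i(\sA):=\|\sA(e_i,\cdot,\dots,\cdot)\|^2,\qquad\tau(\sA):=\max_i\tau_i(\sA).
\]
We say that $\sA$ has \emph{vanishing diagonals} if its entries with a repeated index are zero. Throughout the paper,
\[
a:=(d-1)(2^{d-1}-1),
\]
so that $a=1$ when $d=2$.

\begin{theoremintro}\label{C}
Assume \eqref{F}. Let $r\in\N$ and
\[
0<\gamma<2^{1-d}\Big(1+\Big\lfloor\frac{r}{(d-1)a^2}\Big\rfloor\Big);
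\]
for $d=2$ this reads $0<\gamma<(r+1)/2$. There are $C,\alpha>0$, depending only on $(d,r,\gamma,\theta,L)$, with the following property. If the leading tensor $\sA$ of $P$ has vanishing diagonals, $\|\sA\|\leq1$ and $\tau(\sA)\leq\delta_r(\sA)^\alpha/C$, then
\[
|\E\,\e^{\ii tP(X)}|\leq C\,\delta_r(\sA)^{-\alpha}\,|t|^{-\gamma},\qquad t\neq0.
\]
\end{theoremintro}

For $d=2$ the threshold $(r+1)/2$ is optimal. Theorem~\ref{C} contains the main theorem of \cite{HMP25}, with $\cR_{3q+2}$ in place of $\cR_{128q+18}$ for $\mathscr W^{q,1}$ regularity; for $\mathscr C^q$ regularity, $\cR_{2q+3}$ suffices (\S\ref{s:recover}).

Our main application concerns the central limit theorem for homogeneous sums, as in de Jong \cite{dJ90}. Convergence \emph{in $\mathscr C^\infty$} means that, for every $q$, the densities are eventually of class $\mathscr C^q$ and converge uniformly together with their first $q$ derivatives.

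\begin{corollary*}
Let $(X_i)$ be independent, identically distributed, centred, of unit variance, and satisfy \eqref{F}. Let $F_n=\sA^{(n)}(X,\dots,X)$, where $\sA^{(n)}$ is symmetric of order $d$ with vanishing diagonals, $\E F_n^2=1$ and $\tau(\sA^{(n)})\to0$. If $F_n$ converges to $\mathcal N(0,1)$ in law, then it converges in $\mathscr C^\infty$.
\end{corollary*}

\begin{proof}
By the invariance principle \cite{Rot79,MOO10}, the same forms evaluated at a standard Gaussian sequence converge to $\mathcal N(0,1)$. (To reduce to bounded variables, replace $X_i$ by a centred and normalized truncation $X_i'$. This changes $F_n$ by $(2-2(\E X_1X_1')^d)^{1/2}$ in $L^2$.) By the fourth moment theorem \cite{NP05}, the contractions of $\sA^{(n)}$ tend to $0$, hence so do the operator norms of its flattenings. In other words,
\[
\rho_n:=\sup\{\langle\sA^{(n)},\sS\rangle:\sS\text{ is a product},\ \|\sS\|\leq1\}\to0.
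\]
Take the scalar product of $\sA^{(n)}$ with its decomposition in Theorem~\ref{t:gauss}(iii). This gives
\[
(d!)^{-1/2}=\|\sA^{(n)}\|\leq C\rho_n+C\delta_r(\sA^{(n)}),
\]
so $\liminf_n\delta_r(\sA^{(n)})>0$ for every $r$. By Theorem~\ref{C}, for each $q$ the functions $|t|^q|\E\,\e^{\ii tF_n}|$ eventually have a common integrable majorant. Fourier inversion and dominated convergence finish the proof.
\end{proof}

We do not determine the best exponents for $d\geq3$, the behaviour at the endpoints for $d=2$, or the exact class of laws for which Theorem~\ref{A}(i) holds with some positive exponent proportional to $r+1$.

\subsection*{Motivations and related works}

\subsubsection*{Smooth limit theorems}
On a fixed Wiener chaos, normal convergence always takes place in $\mathscr C^\infty$ \cite{HMP24}, and optimal rates are known \cite{CCL26}. For polynomials of arbitrary degree in non-Gaussian variables, convergence in total variation is obtained in \cite{BC19} under a Doeblin condition. Characteristic functions of polynomials in normalized sums are studied in \cite{GPU96}. The closest result to ours is \cite{HMP25}. We know of no earlier dimension-free bound on derivatives of all orders that covers non-Gaussian inputs in degree $d\geq3$, or singular inputs in degree $2$.

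\subsubsection*{Fractional regularity without a rank hypothesis}
Dimension-free small-ball, Fourier and Besov estimates for all non-constant polynomials are developed in \cite{CW01,BKZ18,Kos25,KZ26}, for Gaussian, log-concave and some product measures. In that generality the order of regularity cannot exceed $1/d$. Theorem~\ref{A} describes how the order grows with the rank.

\subsubsection*{Bias and rank}
The principle that polynomials of high rank equidistribute goes back to the circle method \cite{Bir62}. Over finite fields it is due to Green and Tao \cite{GT09}. Linear bounds for multi-linear forms were proved by Cohen and Moshkovitz \cite{CM23} over large fields, and in a recent preprint of Chen and Ye \cite{CY26} over all finite fields. Restricted alphabets are treated in \cite{GK22}. Theorem~\ref{t:gauss} is a real counterpart, with two additional features: it is stable under Hilbert--Schmidt perturbations, and it is uniform in the size of the low-rank part. For other structure theorems on Gaussian polynomials, see \cite{Kan17,Jon26}.

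\subsection*{Outline of the proof and of our construction}

\subsubsection*{Differentiating a least singular value}
We restrict a $d$-linear form $\sT$ to random subspaces of dimension $k+1$, and regard the least singular value of the restriction as a function of the subspaces. Up to a Gaussian factor, this function has a $d$-th derivative that contains $\sT$ modulo $ak$ products. It is also semi-algebraic, with complexity independent of $n$. It is therefore rarely much smaller than $\delta_{ak}(\sT)$.

Gaussian compression is used in \cite{HMP24}. Producing a low-rank decomposition by differentiation is an idea from \cite{BDE19,CM23}. Our comparison between a function and its derivatives is modelled on the strong anti-concentration inequality of Kane \cite{Kan17}.

\subsubsection*{From general laws to thinned Gaussian vectors}
Weyl differencing, known in probability as G\"otze's symmetrization \cite{Got79}, reduces the problem to the leading tensor. Under \eqref{B}, we create the independent summands it requires by splitting each $X_i$. Under \eqref{F}, we partition the indices instead. Positivity of characteristic functions, which plays the role of the monotonicity of the bias in \cite{Lov19}, then replaces the summands by small Gaussian variables, a few of which are set to zero.

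\subsubsection*{Surviving the thinning}
That high rank survives random restrictions was shown in \cite{BCS24}. We need a metric version with a very small failure probability, and derive it from a bound on intersecting families. To reach the optimal quadratic exponent, we treat a bounded set of coordinates separately. This set is chosen as in the spread method for sunflowers \cite{ALWZ21}.

\tableofcontents

\section{Reminders and notations}

The constants $C,c>0$ may change from line to line. They depend only on the numerical parameters of the statement at hand, and never on $n$ or on the tensor. We write $[n]=\{1,\dots,n\}$, and $|\cdot|$ for the Euclidean norm.

\subsection{Multi-linear algebra}

The function $\delta_r$ is homogeneous, $1$-Lipschitz, and non-increasing in $r$. It satisfies $\delta_{r+r'}(\sT+\sT')\leq\delta_r(\sT)+\delta_{r'}(\sT')$. For $v=(v^1,\dots,v^d)\in(\R^n)^d$, we define the rescaled tensor
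\[
(\sT_v)_{i_1\dots i_d}:=\sT_{i_1\dots i_d}\,v^1_{i_1}\cdots v^d_{i_d}.
\]
If $v$ has entries in $\{0,1\}$, then $\delta_r(\sT_v)\leq\delta_r(\sT)$.

For a matrix $\sT$, we define $\cR_q(\sT)$ through its singular values. The Cauchy--Binet formula gives
\begin{equation}\label{e:CB}
\cR_q(\sT)=\sum_{|I|=|J|=q}\big(\det\sT(I,J)\big)^2\leq\det(\mathsf{Id}+\sT\sT^\top).
\end{equation}
Every set of $r+1$ indices contains one that is larger than $r$, so
\begin{equation}\label{e:Rdelta}
\cR_{r+1}(\sT)\leq\|\sT\|^{2r}\,\delta_r(\sT)^2.
\end{equation}

\subsection{Five classical facts}

\begin{enumerate}[(T1)]
\item\label{T1} \emph{Gaussian polynomials.} Let $Q$ have degree at most $k$, with leading tensor $\sB$ of order $k$, and let $G$ be a standard Gaussian vector. Projecting on the $k$-th chaos gives $\|Q(G)\|_{L^2}\geq\|\sB\|$. Hypercontractivity gives $\|Q(G)\|_{L^3}\leq C_k\|Q(G)\|_{L^2}$. If $Q\neq0$, then $\PP[|Q(G)|\leq\eps\|Q(G)\|_{L^2}]\leq C_k\eps^{1/k}$ by \cite{CW01}.

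\item\label{T2} \emph{Sublevel sets} \cite{CCW99}. If $\varphi$ is $\mathscr C^k$ on an interval and $|\varphi^{(k)}|\geq b'>0$ there, then $\{|\varphi|\leq b\}$ has measure at most $C_k(b/b')^{1/k}$.

\item\label{T3} \emph{Semi-algebraic sets} \cite{vdD98}. A set defined from semi-algebraic data by a first-order formula is semi-algebraic. The boundary of a semi-algebraic set is negligible. A semi-algebraic function is $\mathscr C^k$ outside a closed negligible set. In a semi-algebraic family of subsets of $\R$, the number of connected components is bounded.

\item\label{T4} \emph{Intersecting families} \cite{AK97,Fri08}. Let $m\geq1$, and let $\mathcal B$ be a family of subsets of $[n]$ with $|B\cap B'|\geq m$ for all $B,B'\in\mathcal B$. A random set containing each point independently with probability $p<1/(m+1)$ belongs to $\mathcal B$ with probability at most $p^m$.

\item\label{T5} \emph{Chernoff's bound.} Let $\zeta_i\in\{0,1\}$ be independent with mean at most $p$. If $0\leq w_i\leq\eta$ and $\sum w_i\leq W$, then $\PP[\sum w_i\zeta_i\geq b]\leq(\e pW/b)^{b/\eta}$ for all $b>0$.
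\end{enumerate}

\subsection{Regularity in Fourier modes}

Fix Schwartz functions $(\chi_j)_{j\geq0}$ with compactly supported Fourier transforms, such that $\sum_j\hat\chi_j=1$ and $\chi_j=2^j\chi(2^j\cdot)$ for $j\geq1$, where $\hat\chi$ vanishes near $0$.

\begin{lemma}\label{l:fourier}
Let $\mu$ be a probability measure with $|\hat\mu(t)|\leq M|t|^{-\gamma}$, where $M\geq1$, and let $q\in\N$. If $\gamma>q+1$, then $\mu$ has a density with $\mathscr C^q$ norm at most $CM$. If $\gamma>5q/4+1/2$ and $\int x^2\,d\mu\leq2$, then $\mu$ has a density with $\mathscr W^{q,1}$ norm at most $CM$.
\end{lemma}

\begin{proof}
The first claim is Fourier inversion. For the second, $\mu_j:=\mu*\chi_j$ satisfies $\|\mu_j\|_{L^2}\leq CM2^{-j(\gamma-1/2)}$ and $\int x^2|\mu_j|\leq C$. Hence, for every $R>0$,
\[
\|\mu_j\|_{L^1}\leq CM\big(R^{1/2}2^{-j(\gamma-1/2)}+R^{-2}\big).
\]
Optimizing in $R$ gives $\|\mu_j\|_{L^1}\leq CM2^{-4j(\gamma-1/2)/5}$. Now use Bernstein's inequality $\|\mu_j^{(q)}\|_{L^1}\leq C2^{jq}\|\mu_j\|_{L^1}$ and sum over $j$.
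\end{proof}

A density satisfying \eqref{B} is a signed mixture of Gaussian densities.

\begin{lemma}\label{l:mixture}
If $f$ satisfies \eqref{B}, then $f=\sum_{j\geq0}g_j*\mathcal N(0,2\cdot4^{-j})$ in $L^1$, with $\|g_j\|_{L^1}\leq C2^{-js}$.
\end{lemma}

\begin{proof}
Let $\tilde\chi_j$ have Fourier transform $\hat\chi_j(t)\exp(4^{-j}t^2)$, and put $g_j=f*\tilde\chi_j$. Then $g_j*\mathcal N(0,2\cdot4^{-j})=f*\chi_j$, and these functions sum to $f$. For $j\geq1$, $\tilde\chi_j$ is the dilate by $2^{-j}$ of a fixed Schwartz function with zero integral. Thus
\[
\|g_j\|_{L^1}\leq\int|\tilde\chi_j(h)|\,\|f(\cdot-h)-f\|_{L^1}\,dh\leq C2^{-js}.\qedhere
\]
\end{proof}

\section{Multi-linear forms in Gaussian vectors}

Let $G^1,\dots,G^d$ be independent standard Gaussian vectors. For a tensor $\sT$ of order $d$, not necessarily symmetric, set
\[
\beta(\sT):=\E\,\e^{\ii\sT(G^1,\dots,G^d)}=\E\exp\big(-\tfrac12|\sT(G^1,\dots,G^{d-1},\cdot)|^2\big).
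\]
For $d=2$, we have $\beta(\sT)=\det(\mathsf{Id}+\sT\sT^\top)^{-1/2}$. The goal of this section is the following inverse theorem.

\begin{theorem}\label{t:gauss}
Let $k\in\N$.
\begin{enumerate}[(i)]
\item For $0<\gamma<k+1$, we have $\beta(\sT)\leq C\delta_{ak}(\sT)^{-\gamma}$.
\item If $\delta_k(\sT)\leq1$, then $\beta(\sT)\geq c(1+\|\sT\|)^{-(d-1)k}$.
\item We can write $\sT=\sW+\sum_{l=1}^{ak}\sT_l$, where the $\sT_l$ are products with $\|\sT_l\|\leq C\|\sT\|$, and $\|\sW\|\leq C\delta_k(\sT)$.
\end{enumerate}
\end{theorem}

The content of (iii) is the bound on the individual products. The definition of $\delta_k$ allows large products that cancel each other.

\subsection{A comparison principle}

\begin{lemma}\label{l:compare}
Let $Y^1,\dots,Y^d$ be independent random vectors, and likewise $W^1,\dots,W^d$. Suppose that their characteristic functions satisfy $0\leq\phi_{Y^j}\leq\phi_{W^j}$ for every $j$. Then
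\[
0\leq\E\,\e^{\ii\sT(Y^1,\dots,Y^d)}\leq\E\,\e^{\ii\sT(W^1,\dots,W^d)}.
\]
In particular, $\beta(\sT_v)$ is non-increasing in each $|v^j_i|$.
\end{lemma}

\begin{proof}
Integrating first in the $j$-th vector yields the expectation of its characteristic function at a random point that does not depend on this vector. We can therefore replace $Y^j$ by $W^j$, one $j$ at a time.
\end{proof}

\subsection{Small values of semi-algebraic functions}

\begin{lemma}\label{l:semialg}
Let $\Psi\colon\R^\nu\to\R$ be semi-algebraic, and let $k,D\geq1$. There is $C=C(\Psi,k,D)$ with the following property. For every $N$ and every polynomial map $\pi\colon\R^N\to\R^\nu$ of degree at most $D$, the function $\Phi=\Psi\circ\pi$ satisfies
\[
\PP\big[|\Phi(G)|\leq b,\ \|\sD^k\Phi(G)\|\geq b/\eps\big]\leq C\eps^{1/(2k)},\qquad b,\eps>0.
\]
Here $G$ is a standard Gaussian vector of $\R^N$, and $\sD^k\Phi$ is the tensor of the derivatives of order $k$.
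\end{lemma}

\begin{proof}
Let $H$ be an independent copy of $G$. For $x\in(0,1/2)$, put
\[
G_x=\sqrt{1-x^2}\,G+xH,\qquad H_x=\sqrt{1-x^2}\,H-xG,\qquad\varphi(x)=\Phi(G_x).
\]
For fixed $x$, the vectors $G_x$ and $H_x$ are independent and standard. By \ref{T3}, $\Phi$ is almost surely $\mathscr C^k$ near $G_x$. All the $x$-derivatives of $G_x$ are linear combinations of $G_x$ and $H_x$, and the first is $(1-x^2)^{-1/2}H_x$. Hence, given $G_x$, the chain rule shows that $\varphi^{(k)}(x)$ is a polynomial in $H_x$ of degree at most $k$, with leading tensor $(1-x^2)^{-k/2}\sD^k\Phi(G_x)$.

By \ref{T1}, on the event $\|\sD^k\Phi(G_x)\|\geq b/\eps$, the conditional probability that $|\varphi^{(k)}(x)|\leq b/\sqrt\eps$ is at most $C\eps^{1/(2k)}$. Averaging over $x$, we bound the probability in the statement by
\[
C\eps^{1/(2k)}+2\,\E\,\mathrm{Leb}\{x\in O:|\varphi(x)|\leq b\},
\]
where $O$ is the set of points near which $\varphi$ is $\mathscr C^k$ and at which $|\varphi^{(k)}|>b/\sqrt\eps$.

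Now $\varphi(x)=\Psi(\pi_0(x,\sqrt{1-x^2}))$, where $\pi_0\colon\R^2\to\R^\nu$ is polynomial of degree at most $D$. The sets $O$ therefore belong to a single semi-algebraic family, parametrized by the coefficients of $\pi_0$ and by $b/\sqrt\eps$. This family does not depend on $N$ or $\pi$. By \ref{T3}, $O$ is a union of at most $C(\Psi,k,D)$ intervals. By \ref{T2}, each of them contributes at most $C\eps^{1/(2k)}$.
\end{proof}

\subsection{The least singular value of a random compression}

Put $m=k+1$. Let $\bG=(\bG^1,\dots,\bG^{d-1})$ be $n\times m$ matrices and let $Z\in\R^n$, all entries being independent standard Gaussian variables. For $u=(u^1,\dots,u^{d-1})\in(\R^m)^{d-1}$, write
\[
\sT(\bG u):=\sT(\bG^1u^1,\dots,\bG^{d-1}u^{d-1},\cdot)\in\R^n.
\]
We define
\[
\Sigma:=\{u:\|u^j\|_\infty=1\text{ for all }j\},\qquad\kappa:=\min_{u\in\Sigma}|\sT(\bG u)|.
\]
Let $u(\bG)$ be the lexicographically smallest minimizer, and set
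\[
\Phi(\bG,Z):=\langle\sT(\bG\,u(\bG)),Z\rangle.
\]
Given $\bG$, the variable $\Phi$ is centred Gaussian with variance $\kappa^2$.

The coefficients of the polynomial $u\mapsto|\sT(\bG u)|^2$ are polynomials in $\bG$ of degree at most $2d$, and their number depends only on $d$ and $m$. By \ref{T3}, $u(\bG)$ is a fixed semi-algebraic function of these coefficients. Moreover, $\Phi$ is a fixed polynomial in $u(\bG)$ and in the $m^{d-1}$ numbers $\sT(\bG^1e_{b_1},\dots,\bG^{d-1}e_{b_{d-1}},Z)$. Thus Lemma~\ref{l:semialg} applies to $\Phi$ and to the coordinates of $u(\bG)$, for derivatives of order at most $d$, with constants depending only on $d$ and $m$.

Let $\Lambda$ be the largest of the norms $\|\sD^lu^j_b(\bG)\|$ with $1\leq l\leq d-1$. Let $\Theta$ be the largest norm of a tensor obtained from $\sT$ by inserting a column of $\bG^j$ in the $j$-th slot, for $j$ in a possibly empty subset of $[d-1]$. Each of these norms has second moment $\|\sT\|^2$, so $\E\Theta\leq C\|\sT\|$.

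\begin{lemma}\label{l:structure}
Almost surely, $\sT=\sW+\sum_{l=1}^{ak}\sT_l$, where $\|\sW\|\leq\|\sD^d\Phi(\bG,Z)\|$ and the $\sT_l$ are products with $\|\sT_l\|\leq C(1+\Lambda)^{d-1}\Theta$.
\end{lemma}

\begin{proof}
The sets $\{u^j_b=1\}$ and $\{u^j_b=-1\}$ are semi-algebraic and, for each $j$, they cover the space of matrices. By \ref{T3}, almost surely $u$ is $\mathscr C^d$ near $\bG$ and, for each $j$, some coordinate $u^j_{b_j}$ equals a constant $\epsilon_j\in\{\pm1\}$ near $\bG$.

For small $y=(y^1,\dots,y^d)\in(\R^n)^d$, add $y^j$ to the $b_j$-th column of $\bG^j$ for $j<d$, and add $y^d$ to $Z$. Denote by $u(y)$ and $\Phi(y)$ the resulting values; $u(y)$ does not depend on $y^d$. Put
\[
v^j(y)=\bG^ju^j(y)+\epsilon_jy^j,\qquad\bar v^j(y)=\bG^ju^j(0)+\epsilon_jy^j.
\]
Then $\Phi(y)=\sT(v^1,\dots,v^{d-1},Z+y^d)$. Replacing the $v^j$ by the $\bar v^j$ one at a time gives
\begin{equation}\label{e:telescope}
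\Phi(y)=\sT(\bar v^1,\dots,\bar v^{d-1},Z+y^d)+\sum_{j=1}^{d-1}\sum_{b\neq b_j}\big(u^j_b(y)-u^j_b(0)\big)K_{j,b}(y),
\end{equation}
where $K_{j,b}=\sT(v^1,\dots,v^{j-1},\bG^je_b,\bar v^{j+1},\dots,\bar v^{d-1},Z+y^d)$.

For $J\subset[d]$, let $\partial_J$ denote one differentiation in each $y^j$ with $j\in J$, evaluated at $y=0$. The result is a tensor whose slots are indexed by $J$. Applying $\partial_{[d]}$ to \eqref{e:telescope}, the Leibniz rule gives
\[
\partial_{[d]}\Phi=\epsilon_1\cdots\epsilon_{d-1}\,\sT+\sum_{j=1}^{d-1}\sum_{b\neq b_j}\ \sum_{\emptyset\neq J\subset[d-1]}\partial_Ju^j_b\otimes\partial_{[d]\setminus J}K_{j,b}.
\]
The triple sum consists of $(d-1)k(2^{d-1}-1)=ak$ products. The left-hand side is a sub-array of $\sD^d\Phi$.

It remains to bound the products. Expanding by multi-linearity, $\partial_{[d]\setminus J}K_{j,b}$ is a sum of at most $C$ terms. Each is the tensor product of at most $d-2$ values or derivatives of coordinates of $u$ with one of the tensors that define $\Theta$. The vector $Z$ does not appear, because $d\notin J$. This gives the stated bound.
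\end{proof}

\begin{lemma}\label{l:kappa}
We have $\PP[\kappa\leq\eps\delta_{ak}(\sT)]\leq C\eps^{1/(2d)}$ for all $\eps>0$, provided $\delta_{ak}(\sT)>0$. In all cases, $\E\kappa\leq m^{d-1}\delta_k(\sT)$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:structure} gives $\|\sD^d\Phi\|\geq\delta_{ak}(\sT)$ almost surely. Since $\PP[\kappa\leq b]\leq2\PP[|\Phi|\leq b]$, the first claim follows from Lemma~\ref{l:semialg}.

Let $\sS$ be a sum of $k$ products. In each product, take the factor that does not involve the $d$-th slot, and assign it to the last slot it involves. Choose $u^1,\dots,u^{d-1}$ successively, so that $u^j$ annihilates the factors assigned to $j$. This imposes at most $k<m$ linear conditions on $u^j$. Hence there is $u\in\Sigma$ with $\sS(\bG u)=0$, and
\[
\kappa\leq\sum_{b\in[m]^{d-1}}\big|(\sT-\sS)(\bG^1e_{b_1},\dots,\bG^{d-1}e_{b_{d-1}},\cdot)\big|.
\]
Each term has second moment $\|\sT-\sS\|^2$. Take expectations, and then the infimum over $\sS$.
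\end{proof}

\subsection{Proof of the inverse theorem}

\begin{proof}[Proof of Theorem~\ref{t:gauss}]
(i) Assume $\delta:=\delta_{ak}(\sT)>0$. Fix an integer $N>2d\gamma$. Take independent copies $\bG_1,\dots,\bG_N$ of $\bG$, with associated values $\kappa_1,\dots,\kappa_N$. By Lemma~\ref{l:kappa}, $\kappa_*:=\max_l\kappa_l$ satisfies $\PP[\kappa_*\leq\eps\delta]\leq C\eps^{N/(2d)}$. Therefore $\E\kappa_*^{-\gamma}\leq C\delta^{-\gamma}$.

Let $w^j_l\in\R^m$, for $j<d$ and $l\leq N$, be independent of everything else. We take all their coordinates independent, each being the difference of two independent uniform variables on $[0,(Nm)^{-1/2}]$. Put $Y^j=\sum_l\bG^j_lw^j_l$. Given $w$, the $Y^j$ are independent Gaussian vectors with covariance at most $\mathsf{Id}$. Lemma~\ref{l:compare} gives
\[
\beta(\sT)\leq\E\,\e^{\ii\sT(Y^1,\dots,Y^{d-1},Z)}.
\]
Now condition on the matrices instead. The characteristic function of $Y^j$ is a product over $l$ of factors in $[0,1]$. By Lemma~\ref{l:compare} again, we may keep a single index $l$, and we choose one with $\kappa_l=\kappa_*$. The conditional expectation is then at most
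\[
\E_w\exp\big(-\tfrac12|\sT(\bG_lw_l)|^2\big)\leq\E_w\exp\Big(-\tfrac12\kappa_*^2\prod_{j<d}\|w^j_l\|_\infty^2\Big)\leq C\kappa_*^{-\gamma}.
\]
In the last step we used $\e^{-x^2/2}\leq Cx^{-\gamma}$, and $\E\|w^j_l\|_\infty^{-\gamma}<\infty$ for $\gamma<m$. Taking expectations proves (i).

(ii) Let $w^1,\dots,w^{d-1}$ be independent and uniform on the unit sphere of $\R^{k+1}$. Then $\beta(\sT)=\E\exp(-|\sT(\bG w)|^2/2)$. By Lemma~\ref{l:kappa} and Markov's inequality, with probability at least $1/2$ we have $\kappa\leq C$ and $\Theta\leq C\|\sT\|$. On this event, the map $w\mapsto\sT(\bG w)$ is $C\|\sT\|$-Lipschitz on the product of the spheres. Its norm is at most $\kappa$ at the point obtained by normalizing $u(\bG)$. Its norm is thus at most $C$ on a set of measure at least $c(1+\|\sT\|)^{-(d-1)k}$.

(iii) We have $\E|\Phi|\leq\E\kappa\leq C\delta_k(\sT)$. By Markov's inequality and Lemma~\ref{l:semialg}, $\|\sD^d\Phi\|\leq C\delta_k(\sT)$ with probability at least $3/4$. This remains true if $\delta_k(\sT)=0$, since $\Phi$ then vanishes almost everywhere. Lemma~\ref{l:semialg} with $b=1$ gives $\Lambda\leq C$ with probability at least $3/4$. Finally, $\Theta\leq C\|\sT\|$ with probability at least $3/4$. Apply Lemma~\ref{l:structure} at a point where the three bounds hold.
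\end{proof}

\section{Regularity of laws of polynomials in independent variables}

\subsection{Reduction to thinned Gaussian vectors}

A \emph{$p$-thinning} is a family of independent variables $\xi\in\{0,1\}$ with $\PP[\xi=0]=p$. The first two lemmas are classical; we include their proofs.

\begin{lemma}\label{l:weyl}
Let $U^1,\dots,U^d$ be independent random vectors, and let $\tilde U^j$ be the difference between $U^j$ and an independent copy. If $P$ has leading tensor $\sA$, then for every $y\in\R^n$,
\[
\big|\E\,\e^{\ii P(y+U^1+\dots+U^d)}\big|^{2^{d-1}}\leq\E\big|\phi_{U^1}\big(d!\,\sA(\cdot,\tilde U^2,\dots,\tilde U^d)\big)\big|.
\]
\end{lemma}

\begin{proof}
For independent $U,V$ and an independent copy $U'$ of $U$, the Cauchy--Schwarz inequality gives $|\E\,\e^{\ii F(U,V)}|^2\leq\E\,\e^{\ii(F(U,V)-F(U',V))}$. Apply this successively with $U=U^d,\dots,U^2$. The final phase is a $(d-1)$-fold difference of $P$. It equals $d!\,\sA(U^1,\tilde U^2,\dots,\tilde U^d)$ plus a term that does not involve $U^1$. Integrate in $U^1$ first.
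\end{proof}

\begin{lemma}\label{l:thin}
Let $p\in(0,1)$ and $\sigma>0$. Let $\psi\geq0$ be a characteristic function with $\psi(t)\leq p^2$ for $|t|\geq1/(2\sigma)$. Then
\[
\psi(t)\leq\sqrt{\psi(t)}\leq p+(1-p)\e^{-\sigma^2t^2/2},\qquad t\in\R.
\]
\end{lemma}

The right-hand side is the characteristic function of $\sigma\xi G$, where $G$ is standard Gaussian and $\xi$ is an independent $p$-thinning variable.

\begin{proof}
Only $0<|t|<1/(2\sigma)$ needs an argument. Put $N=\lceil1/(2\sigma|t|)\rceil\leq1/(\sigma|t|)$. Since $1-\cos Nx\leq N^2(1-\cos x)$,
\[
1-p\leq1-\psi(Nt)\leq N^2(1-\psi(t))\leq2N^2\big(1-\sqrt{\psi(t)}\big).
\]
Thus $1-\sqrt{\psi(t)}\geq(1-p)\sigma^2t^2/2\geq(1-p)(1-\e^{-\sigma^2t^2/2})$.
\end{proof}

A density satisfying \eqref{B} may vanish on a dense open set, so it need not dominate a multiple of any smooth density. We extract random finite sumsets from it instead.

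\begin{proposition}\label{p:split}
Let $K\subset[n]$ be possibly empty. Suppose that $X_i$ satisfies \eqref{B} for $i\notin K$, and is Gaussian with variance $d\varsigma_i^2$ and arbitrary mean for $i\in K$. There is $c=c(d,s,L)\leq1$ such that, for $p\in(0,1)$ and $\sigma=cp^{4d/s}$,
\[
|\E\,\e^{\ii P(X)}|^{2^{d-1}}\leq\E\beta(\sA_v),\qquad v^j_i=\begin{cases}\sigma\xi^j_i,&i\notin K,\\ \varsigma_i,&i\in K,\end{cases}
\]
where $(\xi^j_i)$ is a $p$-thinning.
\end{proposition}

\begin{proof}
Put $p_0=p/2$ and $M=\lceil2/p_0^2\rceil$, and define $\rho>0$ by $M^dL(d\rho)^s=p_0^d$.

\emph{Splitting one coordinate.} Let $f$ be the density of $X_i$, with $i\notin K$. Take independent uniform variables $h^j_b$ on $[-\rho,\rho]$, for $j\in[d]$ and $b\in[M]$. For $\mathbf b\in[M]^d$, put $h_{\mathbf b}=h^1_{b_1}+\dots+h^d_{b_d}$, and set
\[
g(y)=\min_{\mathbf b}f(y+h_{\mathbf b}).
\]
For every value of $h$, condition \eqref{B} gives $\int g\geq1-M^dL(d\rho)^s=1-p_0^d$. Moreover $g(\cdot-h_{\mathbf b})\leq f$ for all $\mathbf b$. With $\bar g=g/\int g$, we can therefore write
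\[
f=(1-p_0^d)\,M^{-d}\sum_{\mathbf b}\bar g(\cdot-h_{\mathbf b})+p_0^d\,g_0,
\]
where $g_0$ is a probability density depending on $h$.

Let $\omega_i\in\{0,1\}$ be independent of $h$, with $\PP[\omega_i=0]=p_0^d$. Given $(h,\omega_i)$, let $Y_i$ have density $\bar g$ if $\omega_i=1$, and $g_0$ otherwise. Let $B_1,\dots,B_d$ be uniform on $[M]$, and independent of each other and of $(h,\omega_i,Y_i)$. Then $X_i$ has the law of
\[
Y_i+U^1_i+\dots+U^d_i,\qquad U^j_i:=\omega_ih^j_{B_j}.
\]
We do this independently for all $i\notin K$. For $i\in K$, we take $Y_i=\E X_i$ and independent $U^j_i\sim\mathcal N(0,\varsigma_i^2)$.

\emph{Differencing.} Apply Lemma~\ref{l:weyl} conditionally on $(h,\omega,Y)$, and then Jensen's inequality. With $z=d!\,\sA(\cdot,\tilde U^2,\dots,\tilde U^d)$, this gives
\begin{equation}\label{e:diff}
|\E\,\e^{\ii P(X)}|^{2^{d-1}}\leq\E\prod_i|\phi_i(z_i)|,
\end{equation}
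where $\phi_i$ is the conditional characteristic function of $U^1_i$. The right-hand side does not involve $Y$. Put
\[
\psi(t):=\E\Big|\frac1M\sum_b\e^{\ii th^1_b}\Big|^2=\frac1M+\Big(1-\frac1M\Big)\Big(\frac{\sin\rho t}{\rho t}\Big)^2.
\]
This is the characteristic function of $h^1_B-h^1_{B'}$, for independent uniform indices $B$ and $B'$. It is at most $2/M\leq p_0^2$ for $|t|\geq\sqrt M/\rho$. So Lemma~\ref{l:thin} applies with $p_0$ and any $\sigma\leq\rho/(2\sqrt M)$. Since $\rho/(2\sqrt M)\geq cp^{3d/s+1}$, we may take $\sigma=cp^{4d/s}$.

\emph{Comparison.} Condition on $\omega$ only. The arrays $h^1$ attached to the different coordinates are independent of each other and of $z$. Averaging over them bounds the factor of index $i\notin K$ in \eqref{e:diff} by $\sqrt{\psi(\omega_iz_i)}$. For $j\geq2$ and $i\notin K$, the variables $\tilde U^j_i$ are independent with characteristic functions $\psi(\omega_i\,\cdot)$. For $i\in K$, $|\phi_i|$ is the characteristic function of $\mathcal N(0,\varsigma_i^2)$, and $\tilde U^j_i\sim\mathcal N(0,2\varsigma_i^2)$.

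Lemmas~\ref{l:thin} and~\ref{l:compare} now bound \eqref{e:diff} by $\E\beta(\sA_v)$, where $v^j_i=\varsigma_i$ on $K$ and $v^j_i=\sigma\omega_i\xi'^j_i$ off $K$, for an independent $p_0$-thinning $\xi'$. The factor $d!$ was discarded by monotonicity.

Finally, realize $\omega_i$ as $\max_j\xi''^j_i$ for another independent $p_0$-thinning $\xi''$. Then $\omega_i\xi'^j_i\geq\xi''^j_i\xi'^j_i$. These last variables are independent, and each vanishes with probability at most $p$. Monotonicity of $\beta$ completes the proof.
\end{proof}

\subsection{Polynomials of arbitrary degree}

\begin{lemma}\label{l:restrict}
Let $k,l\in\N$ and $p<1/(k+2)$, and let $\xi=(\xi^j_i)$ be a $p$-thinning. Then
\[
\PP\big[\delta_l(\sT_\xi)<2^{-d}\delta_{2^d(l+k)}(\sT)\big]\leq dp^{k+1}.
\]
\end{lemma}

\begin{proof}
First thin a single slot. Write $\sT|_S$ for the tensor whose index in that slot is restricted to $S\subset[n]$. Put $\delta=\delta_{2l+k}(\sT)$ and
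\[
\mathcal B=\{S^c:\delta_l(\sT|_S)<\delta/2\}.
\]
Suppose that $S^c,S'^c\in\mathcal B$ and $|S^c\cap S'^c|\leq k$. In the decomposition
\[
\sT=\sT|_S+\sT|_{S'\setminus S}+\sT|_{S^c\cap S'^c},
\]
the last term is a sum of at most $k$ products. Hence $\delta\leq\delta_l(\sT|_S)+\delta_l(\sT|_{S'})<\delta$, a contradiction. By \ref{T4}, the set of deleted indices belongs to $\mathcal B$ with probability at most $p^{k+1}$.

Apply this to the $d$ slots in turn, conditioning on the slots already thinned. The map $l\mapsto2l+k$, iterated $d$ times, sends $l$ to $2^dl+(2^d-1)k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(i)]
Replacing $P$ by $tP$, we take $t=1$. We may assume that $\delta:=\delta_r(\sA)$ is larger than any given constant. Let $k=\lfloor r/(d2^{2d-1})\rfloor$. Since $a+1\leq d2^{d-1}$, we have $2^d(ak+k)\leq r$.

Combine Proposition~\ref{p:split} with $K=\emptyset$, Lemma~\ref{l:restrict} with $l=ak$, and Theorem~\ref{t:gauss}(i) with $\gamma=(k+1)/2$. For $p<1/(k+2)$, we get
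\[
|\E\,\e^{\ii P(X)}|^{2^{d-1}}\leq dp^{k+1}+C\big(p^{4d^2/s}\delta\big)^{-(k+1)/2}.
\]
The choice $p=\delta^{-s/(8d^2)}$ bounds the right-hand side by $C\delta^{-s(k+1)/(8d^2)}$. Since $k+1\geq(r+1)/(d2^{2d-1})$, the claim follows.
\end{proof}

\subsection{The optimal exponent for quadratic polynomials}

\begin{proof}[Proof of Theorem~\ref{A}(ii)]
Again we take $t=1$, and we assume that $R:=\cR_q(\sA)$ is large. Let $p,\eta\in(0,1)$, to be chosen later. By \eqref{e:CB}, the numbers $(\det\sA(I,J))^2/R$ define a probability measure on pairs of $q$-element sets. For $K\subset[n]$, let $\nu_K$ be the probability that $K\subset I\cup J$.

Choose $K$ maximal for inclusion among the sets with $\nu_K\geq\eta^{|K|}$; the empty set is one of them. Then $|K|\leq2q$. The weights $w_i:=\nu_{K\cup\{i\}}/\nu_K$, for $i\notin K$, satisfy $w_i<\eta$ and $\sum w_i\leq2q$.

Suppose first that, for $i\in K$, $X_i$ is replaced by a Gaussian variable with arbitrary mean and variance $2\cdot4^{-j_i}$. Put $|\mathbf j|=\sum_{i\in K}j_i$. Let $\sigma$, $\xi$ and $v$ be as in Proposition~\ref{p:split}, with $\varsigma_i=2^{-j_i}$. By \ref{T5}, outside an event of probability at most $(8\e qp)^{1/(2\eta)}$,
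\[
\sum_{i\notin K}w_i(1-\xi^1_i\xi^2_i)<\tfrac12.
\]
In that case, the pairs $(I,J)$ such that $I\cup J$ contains $K$ and contains no deleted index have total probability at least $\nu_K/2$. For each of them,
\[
(\det\sA_v(I,J))^2\geq\sigma^{4q}16^{-|\mathbf j|}(\det\sA(I,J))^2.
\]
So $\cR_q(\sA_v)\geq\frac12\eta^{2q}\sigma^{4q}16^{-|\mathbf j|}R$. Since $\beta(\sA_v)\leq\cR_q(\sA_v)^{-1/2}$ by \eqref{e:CB}, Proposition~\ref{p:split} bounds the modulus of the characteristic function by
\[
C_\eta\,p^{1/(4\eta)}+\min\big\{1,\,C_\eta\,2^{|\mathbf j|}\sigma^{-q}R^{-1/4}\big\}.
\]

We return to the original variables by applying Lemma~\ref{l:mixture} to each coordinate in $K$. The multi-index $\mathbf j$ receives a signed measure of total variation at most $C2^{-s|\mathbf j|}$. Fix $s'\in(4\gamma,s)$ and use $\min\{1,x\}\leq x^{s'}$. The sum over $\mathbf j$ converges, and
\[
|\E\,\e^{\ii P(X)}|\leq C_\eta\,p^{1/(4\eta)}+C_\eta\big(p^{-8q/s}R^{-1/4}\big)^{s'}.
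\]
Take $p=R^{-\eps}$, with $\eps\in(0,1)$ so small that $s'(1/4-8q\eps/s)\geq\gamma$. Then take $\eta=\eps/4$. Both terms are at most $CR^{-\gamma}$.
\end{proof}

\subsection{Necessity of the rank condition}

\begin{proposition}\label{p:converse}
Suppose that the $X_i$'s have densities and that $\E X_i^{2d}\leq M$. There is $c=c(d,r,M)>0$ with the following property. If $\sA$ is symmetric, $\|\sA\|\leq1$, $t\geq1$ and $t\delta_r(\sA)\leq c$, then some polynomial $P$ with leading tensor $\sA$ satisfies $|\E\,\e^{\ii tP(X)}|\geq ct^{-ar-1}$.
\end{proposition}

\begin{proof}
Let $\pi_{i,l}$, for $l\leq d$, be the monic orthogonal polynomials of $X_i$. They satisfy $\E\pi_{i,l}(X_i)^2\leq\E X_i^{2l}$. For a tensor $\sR$ of order at most $d$, let $[\sR]$ be the polynomial obtained from $\sR(x,\dots,x)$ by replacing each monomial $\prod x_i^{l_i}$ with $\prod\pi_{i,l_i}(x_i)$. This does not change the part of top degree. By orthogonality, $\|[\sR](X)\|_{L^2}\leq C\|\sR\|$.

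Put $N=ar$. By Theorem~\ref{t:gauss}(iii), $\sA=\sW+\sum_{l\leq N}\sR_l\otimes\sS_l$, with $\|\sR_l\|,\|\sS_l\|\leq C$ and $\|\sW\|\leq C\delta_r(\sA)$. The polynomial
\[
P_0=[\sW]+\sum_l[\sR_l][\sS_l]
\]
has leading tensor $\sA$. The vector $V=([\sR_l](X),[\sS_l](X))_l\in\R^{2N}$ satisfies $\E|V|^2\leq C$.

Fix a smooth compactly supported $\vartheta\colon\R^{2N}\to[0,1]$, equal to $1$ on a ball whose radius, depending only on $(d,r,M)$, is large enough that $\E\vartheta(V)\geq3/4$. Put $\Psi(x,y)=\vartheta(x,y)\e^{-\ii t\langle x,y\rangle}$ for $x,y\in\R^N$. If $c$ is small enough,
\[
\big|\E\big[\e^{\ii tP_0(X)}\Psi(V)\big]\big|=\big|\E\big[\vartheta(V)\e^{\ii t[\sW](X)}\big]\big|\geq\tfrac34-Ct\delta_r(\sA)\geq\tfrac12.
\]
On the other hand, $\|\hat\Psi\|_{L^1}\leq C\|\Psi\|_{\mathscr W^{N+1,2}}\leq Ct^{N+1}$. By Fourier inversion, some $z\in\R^{2N}$ satisfies
\[
\big|\E\,\e^{\ii tP_0(X)+\ii\langle z,V\rangle}\big|\geq ct^{-N-1}.
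\]
The coordinates of $V$ are polynomials of degree less than $d$, so $P=P_0+\langle z,V\rangle/t$ has the required properties. When $N=0$, simply take $P=P_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Bthm}]
Theorem~\ref{A}(i) shows that (i) implies (ii). Suppose that $\delta_r(\sA^{(n)})\to0$ along a subsequence. By Proposition~\ref{p:converse}, the upper limit in (ii) is at least $ct^{q-ar-1}$ for every $t\geq1$. It is therefore infinite for $q=ar+2$.
\end{proof}

\subsection{Polynomials with small influences}

Given a partition $[n]=I_1\cup\dots\cup I_d$, we call \emph{block} of $\sA$ the tensor $\sB=\sA_v$ with $v^j=1_{I_j}$.

\begin{lemma}\label{l:block}
Let $l\in\N$. There are $c,\alpha>0$, depending only on $d$ and $l$, with the following property. Let $\sA$ be symmetric with vanishing diagonals and $\|\sA\|\leq1$, and let $0<\delta\leq\delta_{a(d-1)l}(\sA)$. If $\tau(\sA)\leq c\delta^\alpha$, then some block satisfies $\delta_l(\sB)\geq c\delta^\alpha$.
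\end{lemma}

\begin{proof}
Assign the indices to $I_1,\dots,I_d$ uniformly and independently. Put $W^j_i=\sqrt d\,1_{i\in I_j}G^j_i$, so that
\[
\E\beta(d^{d/2}t\sB)=\E\,\e^{\ii t\sA(W^1,\dots,W^d)}.
\]
The vectors $(W^j_i)_j$ and $(G^j_i)_j$ are centred with identity covariance. We replace the first by the second, one index $i$ at a time, following Lindeberg.

Since the diagonals vanish, the form is affine in the vector $(x^j_i)_j$ being replaced. The coefficient of $x^j_i$ is independent of that vector. Given the partition, this coefficient is a Gaussian polynomial of degree $d-1$ with second moment at most $d^{d-1}\tau_i(\sA)$. By \ref{T1} and Taylor's formula, the $i$-th replacement costs at most $Ct^3\tau_i(\sA)^{3/2}$, for $t\geq1$. Recall that $\sum_i\tau_i(\sA)\leq1$. With $k=(d-1)l$, Theorem~\ref{t:gauss}(i) gives
\[
\E\beta(d^{d/2}t\sB)\leq C(t\delta)^{-k-1/2}+Ct^3\tau(\sA)^{1/2}.
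\]

If every block had $\delta_l(\sB)\leq d^{-d/2}/t$, the left-hand side would be at least $c_0t^{-k}$ by Theorem~\ref{t:gauss}(ii). Choose $t=C_1\delta^{-2k-1}$, with $C_1$ so large that the first term on the right is at most $c_0t^{-k}/3$. The second term is at most $c_0t^{-k}/3$ when $\tau(\sA)\leq ct^{-2k-6}$. Under this condition, some block has $\delta_l(\sB)>d^{-d/2}/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Put $\delta=\delta_r(\sA)\leq1$; we may assume $\delta>0$ and $|t|>1$. Let $k=\lfloor r/((d-1)a^2)\rfloor$ and $l=ak$, so that $a(d-1)l\leq r$. Lemma~\ref{l:block} provides a block $\sB$ with $\delta_l(\sB)\geq b:=c\delta^{\alpha_0}$, as soon as $\tau(\sA)\leq b$.

Let $p\in(0,1)$ and $\sigma=\frac12(p/L)^{1/\theta}$. By \eqref{F}, Lemma~\ref{l:thin} applies to each $|\phi_{X_i}|^2$. We use Lemma~\ref{l:weyl} with $U^j=(X_i1_{i\in I_j})_i$, and then Lemmas~\ref{l:thin} and~\ref{l:compare}. This gives
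\[
|\E\,\e^{\ii tP(X)}|^{2^{d-1}}\leq\E\beta(t\sigma^d\sB'),
\]
where $\sB'$ is obtained from $\sB$ by deleting the indices with $\xi_i=0$, for a $p$-thinning $(\xi_i)$.

We have $\|\sB-\sB'\|^2\leq\sum_i\tau_i(\sA)(1-\xi_i)$. Let $N\geq1$, and suppose that $\tau(\sA)\leq b^2/(4N)$. By \ref{T5}, we have $\|\sB-\sB'\|\leq b/2$, and hence $\delta_l(\sB')\geq b/2$, outside an event of probability at most $(4\e p/b^2)^N$. Fix $\gamma'$ with $2^{d-1}\gamma<\gamma'<k+1$. Theorem~\ref{t:gauss}(i) yields
\[
|\E\,\e^{\ii tP(X)}|^{2^{d-1}}\leq(4\e p/b^2)^N+C\big(|t|\,p^{d/\theta}\,b\big)^{-\gamma'}.
\]
Take $p=|t|^{-\eps}$, where $\gamma'(1-d\eps/\theta)=2^{d-1}\gamma$, and then $N=\lceil2^{d-1}\gamma/\eps\rceil$. Both terms are at most $Cb^{-C}|t|^{-2^{d-1}\gamma}$.
\end{proof}

\section{Examples and applications}

\subsection{Smooth functionals of a Gaussian field}\label{s:recover}

We use the notation of \cite{HMP25}: $\mathbb D^\infty$ is the algebra of Malliavin-smooth variables, $\Gamma$ is the carr\'e du champ, and $\mathsf L$ is the Ornstein--Uhlenbeck generator. The following argument is that of \cite{BKZ18}.

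\begin{lemma}\label{l:malliavin}
If $Y\in\mathbb D^\infty$ and $\E\,\Gamma(Y,Y)^{-\theta}<\infty$ for some $\theta\in(0,1]$, then $Y$ satisfies \eqref{B} with $s=\theta/(2+\theta)$ and some $L$.
\end{lemma}

\begin{proof}
Put $S=\Gamma(Y,Y)$. For $\varphi\in\mathscr C^1_b$ and $\eps\in(0,1]$, integration by parts gives
\[
\E\varphi'(Y)=\E\Big[\varphi(Y)\Big(\frac{\Gamma(S,Y)}{(S+\eps)^2}-\frac{\mathsf LY}{S+\eps}\Big)\Big]+\E\Big[\varphi'(Y)\frac{\eps}{S+\eps}\Big].
\]
Hence $|\E\varphi'(Y)|\leq C(\eps^{-2}\|\varphi\|_\infty+\eps^\theta\|\varphi'\|_\infty)$, with $C$ depending on $Y$. For $|h|\leq1$, take $\varphi(x)=\int_x^{x+h}g$ with $g$ continuous and $|g|\leq1$, and take $\eps=|h|^{1/(2+\theta)}$. The laws of $Y$ and $Y+h$ are then at total variation distance at most $C|h|^s$. This implies absolute continuity and \eqref{B}.
\end{proof}

The quantities $\delta_r$, $\cR_q$ and $\tau$ are continuous for the Hilbert--Schmidt norm, and bounds on characteristic functions pass to limits in law. Theorems~\ref{A} and~\ref{C} therefore extend, by truncation, to Hilbert--Schmidt tensors on $\ell^2(\N)$, whenever the truncated polynomials converge in law.

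Now let $Q=\langle X,\sA X\rangle$, where $\sA$ has vanishing diagonal and $\|\sA\|=1$. Let the $X_i$'s be centred, of unit variance, and satisfy \eqref{F}, so that $\E Q^2=2$. By \eqref{e:Rdelta}, Theorem~\ref{C} and Lemma~\ref{l:fourier}, if $\delta_{3q+1}(\sA)^2\geq\delta$, in particular if $\cR_{3q+2}(\sA)\geq\delta$, and if $\tau(\sA)\leq\delta^\alpha/C$, then the density of $Q$ has $\mathscr W^{q,1}$ norm at most $C\delta^{-\alpha}$. The hypothesis $\cR_{128q+18}(\sA)\geq\delta$ also implies $\delta_{3q+1}(\sA)^2\geq\delta$. In the same way, $\cR_{2q+3}(\sA)\geq\delta$ controls the $\mathscr C^q$ norm.

\subsection{Optimality}\label{s:sharp}

\paragraph{The exponents in Theorem~\ref{A}.}
Let the $X_i$'s have density proportional to $x^{s-1}\e^{-x}$ on $(0,\infty)$, which satisfies \eqref{B}. Rotating the contour of integration shows that $|\E\,\e^{\ii tX_1^d}|\sim c\,t^{-s/d}$ as $t\to\infty$. For $P=x_1^2+\dots+x_q^2$, we have $\cR_q=1$ and the decay is exactly $t^{-sq/2}$. So (ii) fails for every $\gamma>s/4$.

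For $P=x_1^d+\dots+x_{2r+1}^d$, the decay is exactly $t^{-s(2r+1)/d}$, and we claim that $\delta_r>0$. A sum of $r$ products of non-constant forms in $2r+1$ variables has a non-zero complex critical point, namely a common zero of its $2r$ factors. By compactness of the sphere, this property passes to limits. Since $P$ has no such point, the claim follows. Thus the exponent in (i) cannot exceed $s(2r+1)/d$.

\paragraph{The quadratic exponent in Theorem~\ref{C}.}
Let the $X_i$'s be identically distributed, centred and of unit variance. Let $\sA$ be block-diagonal with $r+1$ blocks of size $N$, whose off-diagonal entries equal $1/(N\sqrt{r+1})$ and whose diagonal is zero. Then $\|\sA\|\leq1$ and, as $N\to\infty$, we have $\tau(\sA)\to0$ and $\delta_r(\sA)\to(r+1)^{-1/2}$. The form $\langle X,\sA X\rangle$ converges in law to $(r+1)^{-1/2}\sum_{l\leq r+1}(G_l^2-1)$. The characteristic function of this limit decays exactly like $|t|^{-(r+1)/2}$.

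\paragraph{Condition \eqref{F} does not suffice for Theorem~\ref{A}.}
Let the $Y_i$'s be independent with the middle-third Cantor law, and put $X_i=\sqrt{1+Y_i}$. The image of a non-atomic homogeneous self-similar measure under a $\mathscr C^2$ map with non-vanishing second derivative has polynomial Fourier decay \cite{MS18}. So the singular law of $X_i$ satisfies \eqref{F}. Put
\[
V=\sum_{i\geq1}3^{-i/2}X_i,\qquad Q=V^2-\sum_{i\geq1}3^{-i}X_i^2.
\]
The matrix of $Q$ has vanishing diagonal and infinite rank, so $\delta_r>0$ for every $r$. At $t=2\pi3^k$,
\[
\big|\E\,\e^{\ii t(Q-V^2)}\big|=\prod_{i,j\geq1}|\cos(t3^{-i-j})|=\prod_{l\geq1}|\cos(2\pi3^{-l})|^{k+l-1}\geq ct^{-\alpha}
\]
for some $\alpha>0$. The variable $V$ is bounded. On its range, $\e^{-\ii tx^2}$ agrees with a function whose Fourier transform has $L^1$ norm at most $Ct$. Hence $\sup_z|\E\,\e^{\ii t(Q+zV)}|\geq ct^{-\alpha-1}$ along this sequence, and the conclusion of Theorem~\ref{A} fails for large $r$.

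\subsection{Bounded densities and anti-concentration}

Assume \eqref{B}, and let $c_ds(r+1)>q+1$. If $\delta_r(\sA)>0$, then Theorem~\ref{A}(i) and Fourier inversion show that $P(X)$ has a density $f$ with
\[
\|f^{(q)}\|_\infty\leq C\delta_r(\sA)^{-q-1}.
\]
In particular, for $r=\lceil1/(c_ds)\rceil$,
\[
\sup_{b\in\R}\PP\big[|P(X)-b|\leq\eps\big]\leq\frac{C\eps}{\delta_r(\sA)},\qquad\eps>0.
\]
Thus a polynomial that is far from a bounded partition rank satisfies a small-ball estimate of order $\eps$, in place of the order $\eps^{1/d}$ of \cite{CW01}, without log-concavity.

Finally, assume \eqref{B}, and let $P_n$ have leading tensors satisfying condition (i) of Theorem~\ref{Bthm}. By Theorem~\ref{A}(i) and dominated convergence, if $P_n(X)$ converges in law to any limit, Gaussian or not, then it converges in $\mathscr C^\infty$.

\end{document}
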